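\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}

\title{Extension of $k$-regulous functions by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Banecki's theorem on extending $k$-regulous functions from non-singular real affine varieties. Zariski locally, the extension is an explicit weighted mean of the values of the function on the complex fibres of a linear projection.
\end{abstract}

\section{Introduction}
Throughout, $k$ is a non-negative integer, and an affine variety $X\subset\R^n$ is the set of real solutions of a system of polynomial equations. We call $X$ non-singular if its local ring at every point is regular. Its irreducible components are then pairwise disjoint analytic submanifolds of $\R^n$, see \cite{RAG}.

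Let $U$ be an open subset of such an $X$. We write $\RR^k(U)$ for the ring of \emph{$k$-regulous} functions on $U$. These are the $\mathcal{C}^k$ functions $f:U\rightarrow\R$ satisfying an identity $Qf=P$, where $P,Q$ are real polynomials and $Q$ is not identically zero on any irreducible component of $X$. Our purpose is to give a simpler proof of the following theorem of Banecki \cite{general}.

\begin{thm}\label{main_thm}
For every non-singular affine variety $X\subset\R^n$, each function $f\in\RR^k(X)$ is the restriction of a function $F\in\RR^k(\R^n)$.
\end{thm}

The theorem was established in three stages:
\begin{enumerate}
    \item for $k=0$, by Koll\'ar and Nowak \cite{Kollar-Nowak};
    \item for surfaces, by Banecki \cite{surfaces}, using resolution of singularities;
    \item in general, by Banecki \cite{general}, using his work \cite{retract} on retract rational varieties.
\end{enumerate}
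We know of no other proof of the general case. The recent extension theorem of Campesato, Monnier and Savi \cite{CMS} concerns a different class of functions, for which local extensions exist by definition.

The proof in \cite{general} starts from an auxiliary map $X\times\R^{n-\dim X}\rightarrow\R^n$ and a surjectivity statement for local rings, \cite[Proposition 2.2]{retract}. These produce an approximate retraction onto $X$, and a perturbation lemma allows one to compose $P/Q$ with it. The resulting extension is defined on a Euclidean open set, which has to be shown to be constructible. Globalisation then uses two structure theorems of \cite{FHMM}: the description of closed constructible sets as regulous zero sets, and the weak regulous Nullstellensatz.

We need none of these steps. Given $x\in\R^n$, intersect the complexification of $X$ with the affine subspace through $x$ which has complementary dimension and a fixed general direction. If $z_1,\dots,z_d$ are the intersection points, put
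\begin{equation}\label{formula}
    F(x)=\frac{\sum_i w_i\,f(z_i)}{\sum_i w_i},
    \qquad\text{where}\quad
    w_i=\prod_{j\neq i}\bigl(Q(z_j)-Q(x)\bigr).
\end{equation}
The obstacle is that nothing is known about $f=P/Q$ near the non-real zeros of $Q$. But these come in conjugate pairs, so they cannot occur as long as at most one of the $z_i$ is a zero of $Q$, and this is a Zariski open condition on $x$. We thus get extensions on Zariski open sets, which can be glued with polynomial weights.

We keep from Banecki the plan of extending locally first, and the choice of a general subspace through the given point which avoids the other complex zeros of $Q$; the latter appears in \cite[proof of Proposition 2.2]{retract}. We ask in addition that the whole intersection be transversal. Lagrange interpolation along the fibres of a finite map is a classical device, familiar from the construction of universal denominators in complex analytic geometry. The gluing is the usual one for regular functions \cite[Proposition 3.2.3]{RAG}.

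\section{Proofs}
Let $X\subset\R^n$ be a non-singular irreducible variety of dimension $m$, and let $V$ be its Zariski closure in $\C^n$. Recall that $V$ is irreducible of dimension $m$ and stable under conjugation, that $V\cap\R^n=X$, and that $V$ is non-singular at the points of $X$. The first lemma collects standard properties of a general projection.

\begin{lem}\label{projection}
Suppose that $0\in X$, and let $Q$ be a polynomial vanishing at $0$ but not on all of $X$. There are a linear surjection $\pi:\C^n\rightarrow\C^m$ with real coefficients, an algebraic set $\Sigma\subset\C^m$ with $0\notin\Sigma$, and an integer $d$, such that
\begin{enumerate}
    \item the origin is the only zero of $Q$ in $V\cap\pi^{-1}(0)$,
    \item for $y\notin\Sigma$, the fibre $V\cap\pi^{-1}(y)$ consists of $d$ distinct points $z_1,\dots,z_d$, which can locally be numbered so as to be holomorphic in $y$,
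    \item every real polynomial in the coordinates of $z_1,\dots,z_d$ which is symmetric in these $d$ points is a real polynomial function of $y\notin\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the space of linear maps $\C^n\rightarrow\C^m$. By a general $\pi$ we mean one in a suitable non-empty Zariski open subset of $L$. A general $\pi$ maps $T_0V$ isomorphically onto $\C^m$, and is finite on $V$ by Noether normalisation.

Split $V\setminus\{0\}$ into the set $S_0$ of non-singular points where $Q\neq0$ and finitely many non-singular locally closed subvarieties of dimension less than $m$. For each piece $S$, the set $\{(z,\pi)\in S\times L:\pi(z)=0\}$ is a vector bundle over $S$, with tangent spaces $\{(v,\lambda)\in T_zS\times L:\pi(v)+\lambda(z)=0\}$. By the algebraic Sard theorem \cite[Corollary III.10.7]{Hartshorne}, a general $\pi$ is a regular value of its projection to $L$. Since $\lambda(z)$ ranges over all of $\C^m$, this gives $\pi(T_zS)=\C^m$ for every $z\in S\cap\pi^{-1}(0)$. In particular, $\pi^{-1}(0)$ meets no piece other than $S_0$. Real maps are Zariski dense in $L$, so we can fix a real $\pi$ with all these properties. It satisfies (1).

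Let $\Sigma$ be the image of the algebraic set of points $z\in V$ at which $\pi$ is not injective on the Zariski tangent space $T_zV$; this set includes the singular points. We have just seen that $0\notin\Sigma$. As $\pi\vert_V$ is finite, $\Sigma$ is algebraic, and over the connected set $\C^m\setminus\Sigma$ the map $\pi\vert_V$ is a proper local biholomorphism. This gives (2).

A function as in (3) is holomorphic off $\Sigma$. It is bounded by a power of $2+|y|$, because the coordinates on $V$ satisfy monic equations over $\C[y]$. By the theorems of Riemann and Liouville it is a polynomial. It is real because the fibres over real points are stable under conjugation.
\end{proof}

The second lemma is a special case of \cite[Lemme 5.1]{FHMM}. We recall how it follows from the \L ojasiewicz inequality.

\begin{lem}\label{cutoff}
Let $h$ be a non-zero polynomial on $\R^n$ and let $F\in\RR^k(\{h\neq0\})$. For all large $N$, the function $h^NF$, extended by zero, belongs to $\RR^k(\R^n)$.
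\end{lem}
\begin{proof}
If $g$ is continuous and semialgebraic on $\{h\neq0\}$, then for large $M$ the product $h^Mg$ tends to $0$ at every zero of $h$ \cite[Proposition 2.6.4]{RAG}. Choose $M$ which works for all partial derivatives of $F$ of order at most $k$, and let $N>M+k$. By the Leibniz rule, each partial derivative of $h^NF$ of order at most $k$ is $o(|h(x)|)$, hence $o(|x-a|)$, as $x$ tends to a zero $a$ of $h$. Its extension by zero is therefore differentiable at $a$, with derivative zero. So the extension of $h^NF$ is of class $\mathcal{C}^k$, and it is clearly rational.
\end{proof}

We can now check that \eqref{formula} defines a local extension.

\begin{prop}\label{local}
Let $X\subset\R^n$ be non-singular and irreducible, and let $f\in\RR^k(X)$. Every point of $X$ has a Zariski open neighbourhood $U\subset\R^n$ on which there is a function $F\in\RR^k(U)$ equal to $f$ on $X\cap U$.
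\end{prop}
\begin{proof}
Move the point to the origin, and write $Qf=P$ on $X$ with $Q\vert_X\not\equiv0$. If $Q(0)\neq0$, then $P/Q$ is the required extension. So let $Q(0)=0$, and take $\pi,\Sigma,d$ from Lemma \ref{projection}. Put $f:=P/Q$ also at the non-real points of $V$ where $Q\neq0$.

For $x\in\R^n$ with $\pi(x)\notin\Sigma$, let $z_1,\dots,z_d$ be the points of $V$ lying over $\pi(x)$. With $w_i$ as in \eqref{formula}, set
\begin{equation*}
    W(x):=\sum_i w_i,\qquad E(x):=\sum_i\prod_{j\neq i}Q(z_j).
\end{equation*}
Both are real polynomials in $x$, by Lemma \ref{projection}(3) applied to the coefficients of the powers of $Q(x)$. For $x=0$ we can take $z_1=0$, and then
\begin{equation*}
    W(0)=E(0)=\prod_{j\neq1}Q(z_j)\neq0
\end{equation*}
by Lemma \ref{projection}(1). Hence
\begin{equation*}
    U:=\{x\in\R^n:\pi(x)\notin\Sigma,\ W(x)E(x)\neq0\}
\end{equation*}
is a Zariski open neighbourhood of the origin.

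Let $x\in U$. Since $E(x)\neq0$, at most one of the $z_i$ is a zero of $Q$. Such a point must equal its conjugate, so it lies in $X$. Thus all the values $f(z_i)$ are defined, and \eqref{formula} gives a function $F:U\rightarrow\C$.

\emph{$F$ extends $f$.} If $x\in X\cap U$, then $x$ is one of the points of its fibre, say $x=z_1$. Then $w_i=0$ for $i\neq1$, so $F(x)=f(x)$.

\emph{$F$ is of class $\mathcal{C}^k$.} Near a point $a\in U$, number the $z_i$ so that they are analytic in $x$. The weights $w_i$ are then analytic, and it remains to consider $f\circ z_i$. If $Q(z_i(a))\neq0$, this function is analytic near $a$. Otherwise $z_i(a)$ is real. For $x$ near $a$, the fibre over $\pi(x)$ has only one point close to $z_i(a)$, and both $z_i(x)$ and $\overline{z_i(x)}$ are such points. So $z_i$ maps a neighbourhood of $a$ analytically into $X$, and $f\circ z_i$ is of class $\mathcal{C}^k$ there.

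\emph{$F$ is rational and real.} Put $D(x):=\prod_jQ(z_j)$. On $U$ we have
\begin{equation*}
    DWF=\sum_i w_i\,P(z_i)\prod_{j\neq i}Q(z_j).
\end{equation*}
As before, $D$ and the right-hand side are real polynomials in $x$. Moreover $D\not\equiv0$, because $\pi(V\cap\{Q=0\})$ has dimension less than $m$ and $\pi(\R^n)=\R^m$. So $F$ is a quotient of real polynomials on a dense subset of $U$, and by continuity it is real everywhere. Therefore $F\in\RR^k(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Each point of $\R^n$ has a Zariski open neighbourhood $U$ with a function in $\RR^k(U)$ equal to $f$ on $X\cap U$. For a point of $X$, apply Proposition \ref{local} to the irreducible component through it and remove the other components from $U$. For any other point, take the zero function on $\R^n\setminus X$.

The Zariski topology is Noetherian, so finitely many of these sets, $U_1,\dots,U_s$, cover $\R^n$. Let $F_1,\dots,F_s$ be the corresponding functions. Write $U_i=\{h_i\neq0\}$, where $h_i$ is the sum of squares of polynomials defining $\R^n\setminus U_i$. For large $N$, Lemma \ref{cutoff} shows that each $h_i^{2N}F_i$, extended by zero, lies in $\RR^k(\R^n)$. On $X$ it equals $h_i^{2N}f$. The $h_i$ have no common zero, so
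\begin{equation*}
    F:=\frac{h_1^{2N}F_1+\dots+h_s^{2N}F_s}{h_1^{2N}+\dots+h_s^{2N}}
\end{equation*}
belongs to $\RR^k(\R^n)$ and restricts to $f$ on $X$.
\end{proof}

\end{document}
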